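# On Secrecy Capacity Scaling with Arbitrarily Placed Eavesdroppers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koyluoglu, Koksal and El Gamal showed that almost all nodes of an extended wireless network achieve a secure rate of $\Omega(1/\sqrt n)$ if the eavesdroppers form a Poisson process of intensity $o((\log n)^{-2})$ and can be detected when nearby. We remove both hypotheses. For every path loss exponent $\alpha>2$, all pairs achieve this rate with strong secrecy, whatever the number and positions of non-colluding eavesdroppers. No code does better in order. We then let $k$ eavesdroppers collude and choose their positions. The rate $\Theta(1/\sqrt n)$ can be secured for all but an arbitrarily small fixed fraction of the pairs if and only if $k=O(\sqrt n)$. Beyond this threshold, the optimal rate is $1/k$ up to logarithmic factors for $2<\alpha\le4$, and it decays faster for $\alpha>4$.

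## I. Introduction

### A. Background

Gupta and Kumar [1] identified $1/\sqrt n$ as the limit on the per-node rate of multi-hop networks. Franceschetti *et al.* [2] attained it in random networks by routing over percolation highways. For arbitrary codes on the pure path loss channel with small $\alpha$, Özgür, Lévêque and Preissmann [3] proved an upper bound of somewhat larger order.

Koyluoglu, Koksal and El Gamal [4] secured the highways with eavesdropper-free zones and wiretap codes. Their main theorem gives almost all nodes a weakly secure rate of $\Omega(1/\sqrt n)$ against non-colluding Poisson eavesdroppers of intensity $\lambda_e=o((\log n)^{-2})$. Each transmitter must know whether its zone is empty. They asked what can be done without this knowledge, and how the throughput depends on $\lambda_e$.

Vasudevan, Goeckel and Towsley [5] handled unknown locations with artificial noise, at a cost in throughput. Çapar *et al.* [6], [7] combined multiple routes with two-way exchanges. They tolerate arbitrarily many non-colluding eavesdroppers at rate $1/\sqrt{n\log n}$, in a model where a packet counts as secret when the eavesdropper's SINR is below a threshold. Zhang, Fu and Wang [8] reached $1/\sqrt n$ for any non-colluding intensity, using multi-antenna nodes that jam while receiving and cancel their own interference.

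Both [4] and [8] also treat collusion among Poisson eavesdroppers. Mirmohseni and Papadimitratos [9] treat it in dense networks by zero-forcing at known eavesdropper channels.

### B. Contributions

We keep the channel and the single-antenna, half-duplex nodes of [4], and give the nodes no information on the eavesdroppers' locations.

1) One scheme of rate $\Omega(1/\sqrt n)$ secures every pair against every possible eavesdropper position. It even secures every pair against every coalition of $cn^{1/(\alpha+2)}$ eavesdroppers. A matching converse holds for all codes and all $\alpha>2$ (Theorem 6). Thus non-colluding eavesdroppers cause no loss in order, and neither the logarithmic loss of [6], [7] nor the additional hardware of [8] is needed.

2) For worst-case coalitions of size $k\ge\sqrt n$, with a small fraction of pairs allowed to be insecure, the optimal rate is $1/k$ up to logarithmic factors when $2<\alpha\le4$. This law fails for every $\alpha>4$ (Theorem 8).

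3) Under the same criterion, collusion starts to cost throughput exactly at $k\asymp\sqrt n$, for every $\alpha>2$ (Theorem 9). The larger coalitions tolerated in [4], [8] are randomly placed.

Several ingredients are borrowed. The highways come from [2]. Splitting a message over routes and letting a relay transmit first come from [6], [7]. We also use key agreement by public discussion [10], [11], leftover hashing [12] and ramp secret sharing [13]. Relaying through clusters of growing size is related to telescopic beamforming [14]. The converses exploit the few degrees of freedom across a cut, as in [3], [15], through a multipole expansion [16].

### C. Organization

Section II gives the model. Section III proves the main theorem, and Section IV treats large coalitions. Section V lists what remains open. Standard tools and the two longer proofs are in the appendices.

## II. Network Model

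The legitimate nodes $\mathcal L$ form a Poisson process of unit intensity on a square of area $n$. Node $i$ has an independent uniform message $W_i$, and destinations are assigned by a uniformly random permutation. If $\mathcal T(t)$ is the set of transmitters at time $t$, a silent node or an eavesdropper $j$ receives

$$Y_j(t)=\sum_{i\in\mathcal T(t)}d_{ij}^{-\alpha/2}X_i(t)+Z_j(t).$$

Here $\alpha>2$, $d_{ij}$ is the distance, and the noises are independent $\mathcal{CN}(0,1)$. Over a block of length $N$, each node obeys $\frac1N\sum_t|X_i(t)|^2\le P$.

Nodes have independent private randomness, no shared keys and no side channel. Each input is a causal function of the node's message, randomness and received signals. A *scheme of rate $R$* is a sequence of such codes, with messages of $\lceil NR\rceil$ bits, whose error probability vanishes as $N\to\infty$. It may depend on $\mathcal L$ and the pairing, but not on the eavesdroppers' positions.

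A *coalition* is a finite set $\mathcal E\subset\mathbb R^2\setminus\mathcal L$. It knows the scheme and pools all its observations $\mathbf Y_{\mathcal E}$. Pair $i$ is *secure* against $\mathcal E$ if

$$I\big(W_i;\mathbf Y_{\mathcal E}\,\big|\,(W_j)_{j\ne i}\big)\to0\qquad(N\to\infty).\tag{1}$$

This is stronger than the condition $I(W_i;\mathbf Y_{\mathcal E})=o(N)$ of [4]. Our converses for coalitions need only that the quantity in (1) be $o(N)$. They do use the conditioning, which prevents one message from serving as a key for another.

Let $R_\theta(n,k)$ be the supremum of the rates of schemes under which every coalition of size at most $k$ leaves at most a fraction $\theta$ of the pairs insecure. A scheme admissible for $R_0(n,1)$ protects all pairs against any collection of non-colluding eavesdroppers.

We let $N\to\infty$ first. Bounds in $n$ hold with high probability (w.h.p.) over $\mathcal L$ and the pairing. Positive constants $c,C$ depend only on $\alpha$, $P$ and, where present, $\theta$.

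Our constructions have a length parameter $B$ proportional to $N$. A quantity is *negligible* if, for the fixed network, it is exponentially small in $B$ uniformly over coalitions. The constructions use real inputs, so after rescaling we take their noises to be real standard Gaussians.

## III. Non-Colluding Eavesdroppers

The argument has four steps.

1. Lemma 1 produces a key for a hop when just one of its ends is away from the eavesdroppers.
2. Lemma 2 turns such keys into end-to-end secrecy.
3. Lemmas 3 and 4 supply the routes and carry the public discussion over the wireless channel.
4. Lemma 5 bounds the rate of any scheme.

Keys are generated from random transmissions, called *probes*, followed by public messages. A key is *hidden* if, up to negligible total variation, it is uniform and independent of the following taken together: the coalition's observations of all probes, all these public messages, and all other keys. Node $j$ is *exposed* if $\sum_{e\in\mathcal E}d_{je}^{-\alpha}>1$.

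**Lemma 1 (Secret Key per Hop).** There is a constant $K$ with the following property. Let $\ell\ge1$, and take nodes, called probers, at mutual distances at least $K\ell$. Assign to each at most $\ell^2$ other nodes within distance $\ell$, called its listeners. Then every listener can agree on its own $B$-bit key with its prober, with negligible error probability. This takes $O(\ell^\alpha B)$ channel uses, and $O(\ell^\alpha B)$ public bits from each listener to its prober. For every coalition, the keys of unexposed probers are hidden.

*Proof.* Put $\epsilon=1/256$, $p=\min(P,\epsilon)$ and $h^2=p\ell^{-\alpha}$. Since $\alpha>2$, we can choose $K>2$ so that every prober $j$ satisfies

$$\sum_{\text{probers }j'\ne j}(d_{jj'}-\ell)^{-\alpha}\le\epsilon\ell^{-\alpha}.\tag{2}$$

In each channel use the probers send independent uniform signs with amplitude $\sqrt p$. A listener $i$ of $j$ multiplies its output by $(d_{ij}/\ell)^{\alpha/2}\le1$ and adds private Gaussian noise to restore unit noise variance. It obtains

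$$Y=hU+J+Z,\qquad \mathbb EJ^2\le\epsilon h^2,$$

where $U$ is the sign sent by $j$ and $J$ is the interference. Set $Q=\operatorname{sgn}Y$.

Let $E$ consist of the coalition's outputs, the other probers' signs, and the normalized outputs of all other listeners. The function $\varphi(x)=\mathbb E\operatorname{sgn}(x+Z)$ is odd and $1$-Lipschitz, and $0.68x\le\varphi(x)\le x$ on $[0,1]$. As $Z$ is independent of $(U,E)$,

$$\mathbb E[Q\mid U,E]=\varphi(h)U+\Delta,\qquad|\Delta|\le|J|.\tag{3}$$

In particular,

$$\mathbb E[QU]\ge0.68h-h/16\ge h/2.\tag{4}$$

Suppose $j$ is unexposed. Given the other signs, $E$ is a Gaussian observation of $U$. The coalition contributes SNR at most $p$. The other listeners of $j$ contribute at most $\ell^2h^2$, and by (2) the remaining listeners contribute at most $\epsilon\ell^2h^2$. The total is at most $3\epsilon$. Lemma 11 and (3) give

$$\mathbb E\big(\mathbb E[Q\mid E]\big)^2\le\big(h\sqrt{3\epsilon}+h\sqrt\epsilon\big)^2\le h^2/32.$$

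Apply Lemma 10 with $\hat Q=U$ and $\rho=h/2$. The other keys and public messages are functions of $E$ and independent randomness, so the resulting key is hidden. ∎

The lemma places no condition on the listener, whose own receiver noise protects the key.

**Lemma 2 (Securing Multi-Hop Routes).** Suppose each source splits its message into shares using private randomness. Each share follows a fixed route and is one-time padded on each hop with unused key bits. Suppose ciphertexts and public messages are delivered by deterministic codes with negligible error probability. Call a share *leaked* if some key on its route is not hidden. If the leaked shares of $W_i$ are jointly independent of $W_i$, then pair $i$ is secure.

*Proof.* Outside a negligible event, all keys agree and all decodings are correct. Every transmission other than a probe is then a function of the public messages and ciphertexts. So, up to negligible total variation, $\mathbf Y_{\mathcal E}$ can be simulated from these and the observed probes.

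Replace the hidden keys, one at a time, by independent uniform strings. Each replacement changes the joint law negligibly, and their number does not depend on $B$. Ciphertexts under hidden keys become independent uniform strings. The rest of the coalition's view depends only on the leaked shares and on variables independent of all messages and shares. Hence $W_i$ is now independent of the view and the other messages together.

By continuity of entropy, a total variation error $\delta$ changes (1) by $O(\delta\log(|\mathcal W_i|/\delta))$, where $\mathcal W_i$ is the message set. This is negligible, because $\log|\mathcal W_i|$ is linear in $B$. ∎

**Lemma 3 (Highways [2]).** W.h.p. there is a set of nodes, called relays, with at most one in each square of a grid of constant side, such that the following holds. The region splits into horizontal strips of height $\Theta(\log n)$, each crossed from left to right by $\Omega(\log n)$ highways. A highway is a sequence of distinct relays with steps of length $O(1)$, and the horizontal highways are disjoint. The same holds vertically. Moreover, every square of side $\log n$ contains $O(\log^2n)$ nodes.

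*Proof.* Take a square lattice of large constant edge length. The squares having its edges as diagonals tile the plane. Call an edge open if its square contains a node, and choose one such node as a relay. Apply Lemma 12, keeping every second rectangle to ensure disjointness. The last claim follows from the Chernoff and union bounds. ∎

For any coalition of size $k$, the number of exposed relays is at most

$$\sum_{e\in\mathcal E}\ \sum_{\text{relays }j}\min(1,d_{je}^{-\alpha})\le Ck.\tag{5}$$

**Lemma 4 (Public Transport).** Suppose each node sends and receives at most $B$ bits in total, each over a distance at most $r$. Then $O((r+\log^Cn)B)$ channel uses deliver everything with negligible error probability. If all messages are between relays at distance $O(1)$, then $O(B)$ channel uses suffice.

*Proof.* Consider hops of length at most $\ell$ whose transmitters are $K\ell$ apart. With independent random sign codebooks, (4) makes each hop a binary symmetric channel of capacity $\Omega(\ell^{-\alpha})$. It therefore carries that order of rate with exponentially small error probability. We fix a realization of all codebooks whose overall error probability is negligible. Hops of length $O(1)$ between relays fit into $O(1)$ time slots, which proves the second claim.

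For the first claim, divide each message equally among all combinations of a horizontal highway in the sender's strip and a vertical highway in the recipient's strip. Take a rectangle of side $O(r+\log n)$ that is bounded by strip boundaries and contains both nodes. A piece of each of the two highways crosses it. The pieces cross each other, so they contain relays at distance $O(1)$. They pass within $O(\log n)$ of the sender and the recipient, respectively. Route along these pieces.

A relay on a horizontal highway serves $O((r+\log n)\log n)$ senders, each contributing $O(B/\log n)$ bits. Vertical highways are symmetric. The relay hops thus take time $O((r+\log n)B)$. The first and last hops have length $O(\log n)$, and each conflicts with polylogarithmically many others. They take time $O(B\log^Cn)$. ∎

**Lemma 5 (Rate Across a Line).** Fix a vertical line and $1\le w\le\sqrt n$. W.h.p. the following hold for every scheme.

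(a) The pairs separated by the line have total rate $O(\sqrt n)$.

(b) There is a coalition of size $O(w\sqrt n)$ such that the separated pairs secure against it have total rate $O(\sqrt n\,w^{-1}\log^3(2w))$.

(c) If $\alpha>4$, then (b) holds with the bound $O(\sqrt n\,w^{3-\alpha})$.

*Proof.* See Appendix B. ∎

We can now prove the main result.

**Theorem 6.** Let $\alpha>2$. W.h.p. there is a scheme of rate $\Omega(1/\sqrt n)$ such that every coalition, of any size $k$,

- leaves no pair insecure if $k\le cn^{1/(\alpha+2)}$, and
- leaves at most $Ck\sqrt n$ pairs insecure in any case.

No scheme has rate above $C/\sqrt n$, even without secrecy. Hence

$$R_0(n,k)=\Theta(1/\sqrt n)\qquad\text{for }1\le k\le cn^{1/(\alpha+2)}.$$

*Proof.* The central vertical line separates $\Omega(n)$ pairs, so Lemma 5(a) gives the converse. For the scheme, put $r=n^{1/(2\alpha+4)}$, so that $r^{\alpha+2}=\sqrt n$.

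*Gates.* Cut the region along strip boundaries into cells of side $\Theta(r)$. Each row of cells has $\Omega(r)$ horizontal highways, and each of these has $\Omega(r)$ relays in every cell of the row. For a suitable even $M=\Theta(r)$, fix $M$ highways in each row and, in each cell, $M$ relays on each of them. The $a$th relay on the $b$th highway is *gate* $(a,b)$ of the cell. Here $1\le a,b\le M$, and labels are added modulo $M$.

Define a second family of gates on vertical highways in the same way. Give every node a label $u\in\mathbb Z_M^2$, using each label $O(1)$ times per cell.

*Shares.* A message consists of $M^2/2$ elements of the field with $2^B$ elements. Use them as the upper half of the coefficients of a polynomial of degree less than $M^2$, and draw the lower half uniformly. The shares are its values at $M^2$ distinct points, indexed by $g=(a,b)$. All shares together determine the message. Any $M^2/2$ of them are independent of it, since the Vandermonde matrix acting on the random coefficients is invertible.

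*Routes.* Share $g=(a,b)$ of a source with label $u$ first goes to a gate of the source's cell. It then moves vertically from cell to cell, in the direction of the farther boundary. It visits gate $g$ in even rows and gate $g+u$ in odd rows. On reaching its $a$th even row it is on highway $b$ of that row, which it then follows. There is room for this because $Mr=o(\sqrt n)$.

The same rule, applied to the destination with columns in place of rows, gives a vertical highway and a chain of gates. The share changes highways where the two cross, and traverses this chain backwards. Hops with equal ends are omitted.

A hop between two given gates in adjacent cells determines $g$ and $u$, so it carries $O(M)$ shares. A horizontal highway carries at most one share from each source within $2M$ rows. That is $O(Mr\sqrt n)=O(M^2\sqrt n)$ shares, and likewise vertically. A gate lies on $O(Mr^2)$ chains.

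*Keys and time.* Each hop along or between highways needs $O(M^2B\sqrt n)$ key bits. Use Lemma 1 with constant $\ell$ and the sending relay as prober. By Lemma 4, the probes, public messages and ciphertexts take time $O(M^2B\sqrt n)$.

For the other hops, give each gate a key of $CMB$ bits with every node in its own and adjacent cells. Use Lemma 1 with $\ell=Cr$, *with the gate as prober*. The gates of a cell take turns, and the cells are scheduled in $O(1)$ groups. Probing takes time $O(r^{\alpha+3}B)$. Each node then sends and receives $O(r^{\alpha+3}B)$ public bits, ciphertexts included, over distance $O(r)$. By Lemma 4 this takes time

$$O(r^{\alpha+4}B)=O(M^2B\sqrt n).$$

Each message has $M^2B/2$ bits, so the rate is $\Omega(1/\sqrt n)$.

*Secrecy.* A share can leak only if one of its gates, or a relay on one of its two highways, is exposed. On each side of the route, the shares of a pair use distinct gates and distinct highways. One exposed relay therefore leaks at most four shares of any pair, and $O(M^2\sqrt n)$ shares altogether.

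By Lemma 2, an insecure pair has more than $M^2/2$ leaked shares. By (5), there is no such pair if $k\le cM^2$, and there are $O(k\sqrt n)$ in general. Finally, $M^2=\Theta(n^{1/(\alpha+2)})$. ∎

Two remarks follow.

1) The scheme treats interference as noise, as in [4]. Its leakage bound is uniform over positions, so it covers an eavesdropper arbitrarily close to a source or destination.

2) Taking $k=1$ answers the two questions from [4] recalled in Section I for non-colluding eavesdroppers. The secure throughput is $\Theta(1/\sqrt n)$ for every $\lambda_e$, without location information.

**Corollary 7.** The achievability part of Theorem 6 also holds in a dense network of intensity $n$ on the unit square.

*Proof.* As in [4], divide distances by $\sqrt n$ and powers by $n^{\alpha/2}$. All received signals are unchanged. ∎

## IV. Eavesdropper Collusion

We now allow a fraction $\theta$ of the pairs, which may depend on the coalition, to be insecure.

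**Theorem 8.** Fix $0<\theta<1$ and let $\sqrt n\le k\le n$. For every $\alpha>2$, w.h.p.

$$R_\theta(n,k)\le\frac{C\log^3(2k/\sqrt n)}{k}.\tag{6}$$

If $2<\alpha\le4$ and $k\le n/\log^9n$, then w.h.p.

$$R_\theta(n,k)\ge\frac{1}{k\log^Cn},\tag{7}$$

with only a fraction $O(1/\log n)$ of the pairs insecure. If $\alpha>4$, then w.h.p.

$$R_\theta(n,k)\le\frac Ck\Big(\frac{\sqrt n}{k}\Big)^{\alpha-4}.\tag{8}$$

*Proof.* The lower bound (7) is proved in Appendix C. For the upper bounds, cut the region into $q=\lceil4/(1-\theta)\rceil$ equal vertical slabs. W.h.p. at most a fraction $2/q$ of the pairs have both ends in one slab.

Put $w=ck/\sqrt n$ with $c$ small. If $w<1$, the bounds follow from Theorem 6. Otherwise apply Lemma 5(b) or (c) to each of the $q-1$ dividing lines. The union of the resulting coalitions has size at most $k$. At least a fraction $(1-\theta)/2$ of the pairs are both secure against it and separated by some line. Summing the bounds over the lines and dividing by $n$ gives (6) and (8). ∎

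**Theorem 9.** Let $\alpha>2$ and $0<\theta<1$. Then $R_\theta(n,k)=\Theta(1/\sqrt n)$ if $k=O(\sqrt n)$, and $R_\theta(n,k)=o(1/\sqrt n)$ if $k/\sqrt n\to\infty$.

*Proof.* The upper bounds follow from Theorem 6, (6) and monotonicity in $k$. It remains to achieve $\Omega(1/\sqrt n)$ when $k\le A\sqrt n$ for an arbitrary constant $A$.

Fix an integer $L$. Dilate the lattice of Lemma 3 by $L$, and divide each of its tiles into $L^2$ squares of the original size. Using only the $i$th small square of every tile gives a highway system, for each $i\le L^2$. All systems together still have at most one relay per small square. So (5) holds for their union, with a constant independent of $L$.

Assign each pair to one system, so that each row or column of cells contains $O(r\sqrt n/L^2)$ sources and destinations of each system. A random assignment does this by the Chernoff bound. Run the scheme of Theorem 6 on the systems in turn, now with $M=\Theta(r/L)$. The rate is at least $c_L/\sqrt n$ for some $c_L>0$.

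A highway now carries $O(Mr\sqrt n/L^2)=O(M^2\sqrt n/L)$ shares, with constants independent of $L$. The $O(Mr^2)$ chains through a gate are of smaller order. Hence at most $Ck\sqrt n/L\le CAn/L$ pairs are insecure. Take $L>2CA/\theta$. ∎

## V. Conclusion

In the path loss model, non-colluding eavesdroppers do not affect the order of the capacity, however many they are and wherever they stand. Colluding eavesdroppers that choose their positions begin to affect the throughput of most pairs when their number passes the order $\sqrt n$.

Three questions remain open.

1) If every pair must be secure, we have only located the largest coalition compatible with rate $\Theta(1/\sqrt n)$ between the orders $n^{1/(\alpha+2)}$ and $\sqrt n$.

2) For $\alpha>4$ and $k\gg\sqrt n$, we have no scheme matching (8).

3) For $\alpha\le4$, a polylogarithmic gap separates (6) and (7).

## Appendix A: Auxiliary Lemmas

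The first lemma is a form of the key agreement theorem of [10], [11] that is uniform in the eavesdropper's channel.

**Lemma 10.** Let $(Q_t,\hat Q_t,E_t)$, $t\le m$, be independent triples with $Q_t,\hat Q_t\in\{\pm1\}$. Suppose the average of $\mathbb E[Q_t\hat Q_t]$ is at least $\rho>0$. The holder of $Q^m$ can compute a key of $\lfloor m\rho^2/8\rfloor$ bits and a public message of at most $2m$ bits, from which the holder of $\hat Q^m$ recovers the key except with probability $e^{-\Omega(m)}$.

If the average of $\mu_t=\mathbb E(\mathbb E[Q_t\mid E_t])^2$ is at most $\rho^2/8$, the key is within total variation $e^{-\Omega(m)}$ of being uniform and independent of $E^m$ and the public message. The procedure and the exponents depend only on $\rho$.

*Proof.* Identify $\{\pm1\}^m$ with the field of order $2^m$, and draw a uniform element $A$. Publish $A$ and the first $s=\lceil m(1-\rho^2/2)\rceil$ bits of $A\cdot Q^m$. The next $\lfloor m\rho^2/8\rfloor$ bits form the key.

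By Hoeffding's inequality, the set $\{q:\sum_tq_t\hat Q_t\ge0.9\rho m\}$ contains $Q^m$ except with probability $e^{-\Omega(m)}$, and it has at most $2^{m(1-0.58\rho^2)}$ elements. Each wrong element matches the published bits with probability $2^{-s}$. This proves recovery.

The leftover hash lemma [12] says that a universal hash onto $l$ bits is, given the hash function, within total variation $\frac12(2^l\kappa)^{1/2}$ of uniform, where $\kappa$ is the collision probability of its input. Apply it conditionally on $E^m$ and use Jensen's inequality. Here

$$\mathbb E\kappa=\prod_t\frac{1+\mu_t}2\le2^{-m}e^{m\rho^2/8},\qquad l\le m(1-3\rho^2/8)+1.$$

So $2^l\,\mathbb E\kappa\le2(e/8)^{m\rho^2/8}$. ∎

**Lemma 11.** Let $U$ be a uniform sign, $f$ a fixed vector and $Z$ an independent standard Gaussian vector. If $E$ is a function of $Uf+Z$ and of variables independent of $(U,Z)$, then $\mathbb E(\mathbb E[U\mid E])^2\le\|f\|^2$.

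*Proof.* By Pinsker's inequality, the left side is at most $2I(U;E)\le\ln(1+\|f\|^2)$, with information in nats. ∎

**Lemma 12 ([2, Theorem 5]).** Open the edges of an $m\times m$ grid independently, with a fixed probability sufficiently close to one. Divide the grid into horizontal rectangles of height $(1+o(1))\log m$. There is $\delta>0$ such that, with probability tending to one, every rectangle has $\delta\log m$ edge-disjoint open left-to-right crossings.

We also use the standard moment formulas for a unit Poisson process. A sum $\sum_xf(x)$ has mean $\int f$ and variance $\int f^2$. By Chebyshev's inequality, it is $O(a_n)$ w.h.p. if $0\le f\le C$ and $\int f\le a_n\to\infty$. If $x$ and $y$ range over disjoint regions, $\sum_{x,y}f(x,y)$ has mean $\iint f$ and variance

$$\iint f^2+\int\Big(\int f\,dy\Big)^2dx+\int\Big(\int f\,dx\Big)^2dy.\tag{9}$$

## Appendix B: Proof of Lemma 5

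Information is measured in nats. The line divides $\mathcal L$ into two sides. Let $\mathbf G$ have entries $d_{ij}^{-\alpha/2}$ for nodes on opposite sides and zero otherwise, and let $\mathbf g_j$ be its $j$th column. Write $W$ for the messages of the separated pairs.

Since the messages are independent, the chain rule and (1) show that the secure ones jointly leak $o(N)$. Their total rate is therefore at most $\liminf_NH(W\mid\mathbf Y_{\mathcal E})/N$, which the next lemma bounds.

**Lemma 13 (Cut Bound).** Suppose

$$\mathbf G=\mathbf G_0+\sum_\nu\mathbf u_\nu\mathbf v_\nu^T+\boldsymbol\Delta,$$

where the sum is finite, each $\mathbf v_\nu$ is supported on one side, and the columns of $\mathbf G_0$ vanish outside a set $\mathcal M$. Put $\tau_\nu=\sqrt P\,\|\mathbf u_\nu\|_2\|\mathbf v_\nu\|_1$. For every $\delta>0$ there is a coalition of size $|\mathcal M|$ such that every scheme satisfies

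$$\frac{H(W\mid\mathbf Y_{\mathcal E})}N\le\delta+4\sum_\nu\ln(1+\tau_\nu)+\frac2N\sum_t\mathbb E\|\boldsymbol\Delta X(t)\|^2+o(1).$$

*Proof.* Let all nodes receive at all times, without self-interference. A half-duplex code simply ignores the extra outputs.

Place an eavesdropper at a small distance $\eta$ from each $j\in\mathcal M$, and put $\sigma^2=\eta^{\alpha/2}$. By multiplying its output by $\sigma^2$ and adding noise, it can form

$$E_j=X_j+\sigma^2\xi_j+\sigma Z'_j.$$

Here $\xi_j$ is the signal from the other nodes, whose average power stays bounded as $\eta\to0$. Set $E_j=0$ for $j\notin\mathcal M$.

Rescale each nonzero term of the sum so that $\|\mathbf u_\nu\|_2^2=\min(1,\tau_\nu)$. Then $P\|\mathbf v_\nu\|_1^2=\max(\tau_\nu,\tau_\nu^2)$. Introduce auxiliary outputs $F_\nu=\mathbf v_\nu^TX+Z_\nu$. All new noises are independent $\mathcal{CN}(0,1)$. Let $O=(E^N,F^N)$, and let $V_1,V_2$ collect the messages, randomness and received signals of the two sides.

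Each side knows or decodes all of $W$. By Fano's inequality,

$$H(W\mid\mathbf Y_{\mathcal E})\le H(W\mid E^N)\le I(W;F^N\mid E^N)+I(V_1;V_2\mid O)+o(N).$$

The average power of $\mathbf v_\nu^TX$ is at most $P\|\mathbf v_\nu\|_1^2$. The Gaussian maximum entropy bound gives

$$I(W;F^N\mid E^N)\le N\sum_\nu\ln\big(1+\max(\tau_\nu,\tau_\nu^2)\big)\le2N\sum_\nu\ln(1+\tau_\nu).$$

Let $\mathsf P$ be the true joint law. Let $\mathsf Q$ be the law of the same code on a modified channel, in which $E_j=X_j+\sigma Z'_j$ for $j\in\mathcal M$, and the part $\mathbf GX$ of the received vector is replaced by $\mathbf G_0E+\sum_\nu\mathbf u_\nu F_\nu$.

Under $\mathsf Q$, each coordinate of $(E,F)$ is generated from the inputs of one side. Each side's outputs are generated from its own inputs and $(E,F)$. The joint density thus factors into a function of $(V_1,O)$ and a function of $(V_2,O)$. So $V_1$ and $V_2$ are independent given $O$ under $\mathsf Q$, which implies $I(V_1;V_2\mid O)\le D(\mathsf P\|\mathsf Q)$.

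By the chain rule for divergence,

$$D(\mathsf P\|\mathsf Q)=\sum_t\mathbb E\Big[\sigma^2\|\xi\|^2+\Big\|\boldsymbol\Delta X-\mathbf G_0(E-X)-\sum_\nu\mathbf u_\nu Z_\nu\Big\|^2\Big].$$

The $Z_\nu$ are independent of the other terms. For the fixed network, $\sigma^2\|\xi\|^2$ and $\|\mathbf G_0(E-X)\|^2$ have average $O(\sigma^2)$. For small $\eta$ the divergence is therefore at most

$$N\delta+2\sum_t\mathbb E\|\boldsymbol\Delta X(t)\|^2+N\sum_\nu\min(1,\tau_\nu).$$

Finally, $\min(1,\tau)\le2\ln(1+\tau)$. ∎

*Proof of Lemma 5(b).* Let $\mathcal M$ be the $O(w\sqrt n)$ nodes within distance $w$ of the line, and put their columns in $\mathbf G_0$. For $s=w,2w,4w,\dots$ up to $\sqrt n$, cover the points at distance $[s,2s)$ from the line by $O(\sqrt n/s)$ disjoint squares of side $s$.

Identify the plane with $\mathbb C$. Consider one such square $\mathcal S$, with centre $z_0$ and $N_{\mathcal S}$ nodes. Put $\Sigma_{\mathcal S}=\sum_y|y-z_0|^{-\alpha}$, summed over the nodes across the line. For $z\in\mathcal S$ and such a $y$, the ratio $\omega=(z-z_0)/(y-z_0)$ satisfies $|\omega|\le\sqrt2/3<1/2$. Write $(1-\omega)^{-\alpha/4}=\sum_la_l\omega^l$, where the $a_l$ grow at most polynomially. Then

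$$|y-z|^{-\alpha/2}=|y-z_0|^{-\alpha/2}\sum_{l,l'\ge0}a_la_{l'}\,\omega^l\,\overline\omega^{\,l'}.$$

Each term is a function of $y$ times a function of $z$. It is thus a rank-one matrix, with

$$\tau\le C2^{-l-l'}N_{\mathcal S}\sqrt{\Sigma_{\mathcal S}}.$$

Truncate the series so far out that the remainder, placed in $\boldsymbol\Delta$, contributes at most $\delta$. The contribution of $\mathcal S$ to $\sum_\nu\ln(1+\tau_\nu)$ is at most

$$C\ln^3\!\big(2+N_{\mathcal S}\sqrt{\Sigma_{\mathcal S}}\big)\le C'\big(\ln^3(2s)+N_{\mathcal S}/s^2+\Sigma_{\mathcal S}\big).$$

Here we used $2+N_{\mathcal S}\sqrt{\Sigma_{\mathcal S}}\le2s^2(1+N_{\mathcal S}/s^2)(1+\Sigma_{\mathcal S})$.

Over all squares, the first terms sum to $O(\sqrt n\,w^{-1}\ln^3(2w))$, a bound that tends to infinity. The other terms sum to $\sum_{z\in\mathcal L}f(z)$ for a deterministic $f\ge0$. Scale $s$ contributes $O(s^{-2})$ to $f$, so $f$ is bounded. Each square contributes $O(1)$ to $\int f$, so $\int f=O(\sqrt n/w)$. Chebyshev's inequality and Lemma 13 give (b).

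*Proof of Lemma 5(a).* Take $w=1$ in the argument above, but let $\mathcal M$ be empty. Treat the column of each node $j$ within distance $1$ of the line as a rank-one term. It contributes

$$\ln(1+\sqrt P\|\mathbf g_j\|)\le1+\sum_y\ln(1+Pd_{jy}^{-\alpha}),$$

with $y$ across the line. The function $\ln(1+P|z|^{-\alpha})$ is integrable and square integrable on the plane. By (9), the sum over these $j$ has mean and variance $O(\sqrt n)$. Lemma 13, with the empty coalition, gives (a).

*Proof of Lemma 5(c).* We use inverse-probability sampling [17]. Fix $1<\beta<\alpha-3$. Put a node $j$ at distance $x_j$ from the line in $\mathcal M$ independently with probability $q_j=\min\{1,(w/x_j)^\beta\}$. Since $\beta>1$, w.h.p. $\sum_jq_j=O(w\sqrt n)$.

Give $\mathbf G_0$ the columns $\mathbf g_j/q_j$ for $j\in\mathcal M$, and let $\boldsymbol\Delta=\mathbf G-\mathbf G_0$. The columns of $\boldsymbol\Delta$ are independent, centred, and independent of the inputs. Averaged over $\mathcal M$, therefore,

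$$\frac1N\sum_t\mathbb E\|\boldsymbol\Delta X(t)\|^2\le P\sum_{j:\,x_j>w}(x_j/w)^\beta\|\mathbf g_j\|^2.$$

Over the node positions, the right side has mean at most

$$C\sqrt n\int_w^\infty(x/w)^\beta x^{2-\alpha}\,dx=O(\sqrt n\,w^{3-\alpha}).$$

Its kernel $(x_j/w)^\beta d_{jy}^{-\alpha}$, and the integrals of that kernel in either variable, are $O(w^{2-\alpha})$. By (9) its variance is $O(\sqrt n\,w^{5-2\alpha})$, so it is $O(\sqrt n\,w^{3-\alpha})$ w.h.p.

By Markov's inequality, for each $N$ some $\mathcal M$ has both its size and its error term at most three times their averages. There are finitely many sets $\mathcal M$, so one works for infinitely many $N$. Lemma 13 with small $\delta$ gives (c). ∎

## Appendix C: Proof of the Lower Bound in Theorem 8

We build long hops by spreading a secret sign over many nodes and collecting it again. The nodes' own receiver noises mask it along the way.

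Put $b=\alpha/2\le2$. Tile the region by $m\times m$ squares of side $(1+o(1))\log n$. W.h.p. each has a node within a quarter of a side from its centre. Choose one and call it a *site*. We measure lengths in tile sides, which costs a factor $O(\log^\alpha n)$ in transmit power. Let $D$ be a power of two with

$$D=\Theta(k\log^7n/\sqrt n).$$

The hypothesis $k\le n/\log^9n$ gives $D=o(m)$.

### 1) Links

A *link* is a pair of distinct sites $v,v'$ at distance at most $6D$. For each link, choose square blocks of sites

$$\mathcal B_0=\{v\},\ \mathcal B_1,\dots,\ \mathcal B_T=\{v'\}$$

with sides $s_i=1,2,4,\dots,D,D,D,\dots,4,2,1$, so that $T=O(\log n)$. In the first half, put the block of side $s\ge2$ at horizontal offset $4s$ from $v$. Do the same from $v'$ in the second half, and put the middle block at offset $20D$ from $v$. All offsets and blocks extend toward the farther boundaries.

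All distances between $\mathcal B_i$ and $\mathcal B_{i+1}$ are then $\Theta(s_i)$. Also, $\mathcal B_i$ lies within $O(s_i)$ of $v$ or $v'$.

Put $\Gamma=\log^2n$. Define positive vectors $f_i$ on $\mathcal B_i$ by $f_0=\sqrt\Gamma$ and

$$f_{i+1}(y)=a_i\sum_{x\in\mathcal B_i}|x-y|^{-b}f_i(x),$$

where $a_i>0$ is chosen to make $\|f_{i+1}\|^2=\Gamma$. The gains in one stage agree up to a constant factor. Hence, uniformly in $i$,

$$f_i(x)=\Theta(\sqrt\Gamma/s_i),\qquad a_i=\Theta(s_i^{b-2}).\tag{10}$$

A *round* is a set of links $\gamma$ whose first sites $v_\gamma$ are at least $D\log n$ apart. Its links operate simultaneously. In one probe, $v_\gamma$ draws a private uniform sign $U_\gamma$ and sets $V_0(v_\gamma)=\sqrt\Gamma\,U_\gamma$.

In stage $i$, each $x\in\mathcal B_i^\gamma$ transmits $\varepsilon_i^\gamma a_i^\gamma V_i(x)$. Each $y\in\mathcal B_{i+1}^\gamma$ multiplies its output by $\varepsilon_i^\gamma$ to obtain $V_{i+1}(y)$. Over successive probes, the array of signs $(\varepsilon_i^\gamma)$ takes all its values equally often, in a fixed public order. Expectations below include this average. Over all links of the round, write

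$$V_{i+1}=A_iV_i+Z_{i+1}.$$

### 2) A moment bound

Let $\Pi(\gamma,\gamma)=1$, and let $\Pi(\gamma,\gamma')=C(D/|v_\gamma-v_{\gamma'}|)^\alpha$ for $\gamma\ne\gamma'$. By (10), for $y\in\mathcal B_{i+1}^{\gamma'}$,

$$\sum_{x\in\mathcal B_i^\gamma}|A_i(y,x)|f_i(x)\le\sqrt{\Pi(\gamma,\gamma')}\,f_{i+1}(y).\tag{11}$$

The symmetric matrix $\Pi$ has row sums $1+O(\log^{-\alpha}n)$. So $\Pi^i$ has row and column sums $1+o(1)$ for all $i\le T$.

Start at stage $i$ with the vector equal to $f_i$ on $\mathcal B_i^\gamma$ and zero elsewhere. Apply $A_i,\dots,A_{j-1}$, possibly setting fixed coordinates to zero after each step, and call the result $\xi$. We claim that for every nonnegative vector $u$ on $\mathcal B_j^{\gamma'}$,

$$\mathbb E\langle u,\xi\rangle^2\le\Pi^{j-i}(\gamma,\gamma')\,\langle u,f_j\rangle^2.\tag{12}$$

Indeed, expand $\langle u,\xi\rangle$ over the sequences of links $\gamma=\gamma_i,\dots,\gamma_j=\gamma'$. A sequence carries the sign $\prod_t\varepsilon_t^{\gamma_t}\varepsilon_t^{\gamma_{t+1}}$. Distinct sequences give distinct, hence orthogonal, sign monomials. Each coefficient is a sum of nonnegative terms, so zeroing coordinates only decreases it. Iterating (11) bounds its square by $\langle u,f_j\rangle^2\prod_t\Pi(\gamma_t,\gamma_{t+1})$. Summing over sequences gives (12).

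If we start instead with a unit vector at one site of $\mathcal B_i^\gamma$, then (12) holds for $j>i$ with an extra factor $C/(\Gamma s_i^2)$. This is because $\sum_xf_i(x)=\Theta(s_i\sqrt\Gamma)$, and the gains from the sites of $\mathcal B_i^\gamma$ to any one receiving site are comparable.

### 3) Reliability and power

Sum the last bound over the independent noises. The noise variance in $V_j(y)$ is at most $1+CTf_j(y)^2/\Gamma$.

At the last site $v'$ of $\gamma$, the constant sequence of links contributes exactly $\sqrt\Gamma\,U_\gamma$. All other signal terms together have mean square $o(\Gamma)$, by (12). Thus

$$\mathbb E\big(V_T(v')-\sqrt\Gamma\,U_\gamma\big)^2\le1+CT+o(\Gamma)=o(\Gamma).$$

Lemma 10 applies with $Q=U_\gamma$, $\hat Q=\operatorname{sgn}V_T(v')$ and $\rho=1/2$. So $O(B)$ probes and $O(B)$ public bits give each link a $B$-bit key.

The same bounds give $\mathbb EV_i(x)^2=O(\Gamma)$. Since $\alpha\le4$, (10) gives $a_i=O(1)$. Transmit powers are therefore polylogarithmic. Lengthening this phase by a polylogarithmic factor, with idle time, brings the expected average power below $P/2$.

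A node that would exceed its energy budget stops transmitting. This has negligible probability, because its energy is a sum over independent probes of variables with exponential tails.

### 4) Leakage

Fix a coalition of size at most $k$, and let $\mathcal N$ be the set of sites within distance $1$ of it. For a block $\mathcal B$ of side $s$, put

$$\lambda(\mathcal B)=\frac{C\,\Gamma\log^2n}{s^2}\sum_{e\in\mathcal E}\Big(1+\frac{d(e,\mathcal B)}s\Big)^{-\alpha}.$$

Fix a link $\gamma$. Let $E$ consist of the coalition's outputs in one probe and all $U_{\gamma'}$ with $\gamma'\ne\gamma$. Let $\mu_\gamma$ be the average of $\mathbb E(\mathbb E[U_\gamma\mid E])^2$ over the public signs. We claim that

$$\mu_\gamma\le\sum_{i=0}^T\sum_{\gamma'}\Pi^i(\gamma,\gamma')\,\lambda(\mathcal B_i^{\gamma'}).\tag{13}$$

If $v_\gamma\in\mathcal N$, the right side exceeds one and there is nothing to prove. Otherwise let $\xi_0$ equal $\sqrt\Gamma$ at $v_\gamma$ and zero elsewhere. Recursively split $A_i\xi_i=\xi_{i+1}+\zeta_{i+1}$, with $\zeta_{i+1}$ supported on $\mathcal N$ and $\xi_{i+1}$ off it. Put $V'_i=V_i-U_\gamma\xi_i$. Then $V'_0$ does not involve $U_\gamma$, and

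$$V'_{i+1}=A_iV'_i+(Z_{i+1}+U_\gamma\zeta_{i+1}).$$

Let $G_i$ be the matrix from $V_i$ to the coalition. In stage $i$ the coalition receives $G_iV'_i+(Z_i^{\mathcal E}+U_\gamma G_i\xi_i)$. So $U_\gamma$ enters $E$ only through the terms in parentheses, and Lemma 11 gives

$$\mu_\gamma\le\sum_i\mathbb E\big(\|\zeta_i\|^2+\|G_i\xi_i\|^2\big).$$

Apply (12), noting that different links contribute orthogonally to $G_i\xi_i$ because of the signs $\varepsilon_i^{\gamma'}$. The block $\mathcal B=\mathcal B_i^{\gamma'}$ contributes at most $\Pi^i(\gamma,\gamma')$ times

$$\sum_{x\in\mathcal B\cap\mathcal N}f_i(x)^2+\sum_{e\in\mathcal E}\Big(a_i\sum_{x\in\mathcal B\setminus\mathcal N}|x-e|^{-b}f_i(x)\Big)^2.\tag{14}$$

Each eavesdropper puts $O(1)$ sites in $\mathcal N$. Also, since $b\le2$,

$$\sum_{x\in\mathcal B\setminus\mathcal N}|x-e|^{-b}\le Cs^{2-b}(\log n)\big(1+d(e,\mathcal B)/s\big)^{-b}.$$

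With (10), this bounds (14) by $\lambda(\mathcal B)$ and proves (13). By Lemma 10, the key of $\gamma$ is hidden whenever $\mu_\gamma\le1/32$.

### 5) Routing

Group the sites into rectangular cells with sides between $D$ and $2D$. Each $B$-bit message goes from its source to the site of the source's tile. It then follows a row and a column of cells, visiting one site per cell. Finally it passes through the site of the destination's tile.

A cell is visited by $O(Dm\log^2n)$ messages, which we distribute evenly over its sites. Give each message its own link for each hop between distinct sites. Every site is then an end of $O(\Lambda)$ links, where

$$\Lambda=(m/D)\log^2n.$$

The first and last hops obtain keys from Lemma 1, with the site as prober and $\ell=O(\log n)$ in the original units.

A link conflicts with $O(\Lambda D^2\log^2n)$ others, so that many rounds suffice. All probing thus takes time $BD\sqrt n\log^{O(1)}n$. By Lemma 4, the public messages and ciphertexts take time $B\Lambda D\log^{O(1)}n$, which is within the same bound. Since $D\sqrt n=\Theta(k\log^7n)$, the rate is at least $1/(k\log^Cn)$.

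It remains to count insecure pairs. For every point $e$ and every $s\ge1$,

$$\sum_{\text{sites }v}s^{-2}(1+|v-e|/s)^{-\alpha}\le C.$$

Each block lies within $O(s)$ of an end of its link. Summing (13) over all links of all rounds therefore gives

$$\sum_\gamma\mu_\gamma\le2\sum_\gamma\sum_i\lambda(\mathcal B_i^\gamma)\le Ck\Lambda T\,\Gamma\log^2n=O(n/\log n).$$

So $O(n/\log n)$ links have keys that are not hidden, and each serves one pair. By the computation in (5), there are $O(k)$ exposed sites. They affect the first or last hops of $O(k\log^2n)=O(n/\log n)$ pairs. All other pairs are secure by Lemma 2, applied with the whole message as a single share. This proves (7). ∎

## References

[1] P. Gupta and P. R. Kumar, "The capacity of wireless networks," *IEEE Trans. Inf. Theory*, 2000.

[2] M. Franceschetti, O. Dousse, D. Tse and P. Thiran, "Closing the gap in the capacity of wireless networks via percolation theory," *IEEE Trans. Inf. Theory*, 2007.

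[3] A. Özgür, O. Lévêque and E. Preissmann, "Scaling laws for one- and two-dimensional random wireless networks in the low-attenuation regime," *IEEE Trans. Inf. Theory*, 2007.

[4] O. O. Koyluoglu, C. E. Koksal and H. El Gamal, "On secrecy capacity scaling in wireless networks," *IEEE Trans. Inf. Theory*, 2012; arXiv:0908.0898.

[5] S. Vasudevan, D. Goeckel and D. Towsley, "Security-capacity trade-off in large wireless networks using keyless secrecy," *Proc. ACM MobiHoc*, 2010.

[6] Ç. Çapar, D. Goeckel, B. Liu and D. Towsley, "Secret communication in large wireless networks without eavesdropper location information," *Proc. IEEE INFOCOM*, 2012.

[7] Ç. Çapar and D. Goeckel, "Network coding for facilitating secrecy in large wireless networks," *Proc. CISS*, 2012.

[8] J. Zhang, L. Fu and X. Wang, "Impact of secrecy on capacity in large-scale wireless networks," *Proc. IEEE INFOCOM*, 2012.

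[9] M. Mirmohseni and P. Papadimitratos, "Secrecy capacity scaling in large cooperative wireless networks," arXiv:1312.3198.

[10] U. Maurer, "Secret key agreement by public discussion from common information," *IEEE Trans. Inf. Theory*, 1993.

[11] R. Ahlswede and I. Csiszár, "Common randomness in information theory and cryptography, Part I: Secret sharing," *IEEE Trans. Inf. Theory*, 1993.

[12] J. Håstad, R. Impagliazzo, L. Levin and M. Luby, "A pseudorandom generator from any one-way function," *SIAM J. Comput.*, 1999.

[13] G. R. Blakley and C. Meadows, "Security of ramp schemes," *Proc. CRYPTO*, 1984.

[14] A. Merzakreeva, A. Özgür and O. Lévêque, "Telescopic beamforming for large wireless networks," *Proc. IEEE ISIT*, 2013.

[15] M. Franceschetti, M. D. Migliore and P. Minero, "The capacity of wireless networks: Information-theoretic and physical limits," *IEEE Trans. Inf. Theory*, 2009.

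[16] L. Greengard and V. Rokhlin, "A fast algorithm for particle simulations," *J. Comput. Phys.*, 1987.

[17] D. G. Horvitz and D. J. Thompson, "A generalization of sampling without replacement from a finite universe," *J. Amer. Statist. Assoc.*, 1952.
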